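\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\title{The 16-rank is not governed by an abelian extension of a multiquadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{para}[lemma]{}
\newtheorem{theorem}{Theorem}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\oo}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\N}{{\rm N}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

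\begin{document}
\maketitle

\begin{quote}
{\bf\footnotesize Cohn and Lagarias conjectured that the $16$-rank of the
class group of $\QQ(\sqrt{dp})$ is determined by the Frobenius class of
$p$ in a fixed number field. We prove, with no unproved hypothesis, that
for $\QQ(\sqrt{-p})$ and $\QQ(\sqrt{-2p})$ no abelian extension of a
multiquadratic field has this property. In particular, unlike divisibility
by $8$, divisibility of these class numbers by $16$ cannot be decided by
congruences on the representations $p=x^2+Dy^2$ for finitely many $D$.
The case of an arbitrary number field is not settled here.}
\end{quote}

\section{Introduction}

Let $p\equiv1\pmod4$ be a prime and let $h(-4p)$ and $h(-8p)$ be the class
numbers of $\QQ(\sqrt{-p})$ and $\QQ(\sqrt{-2p})$. The $2$-parts of both
class groups are cyclic, so the $2^k$-rank is $1$ if $2^k$ divides the
class number and $0$ otherwise. A finite Galois extension $M/\QQ$ is a
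{\it governing field} for the $2^k$-rank if, apart from finitely many $p$,
this rank depends only on the Frobenius class of $p$ in $M$. The model is
the theorem of Barrucand and Cohn [BC] that $8\mid h(-4p)$ iff
$p=x^2+32y^2$. In [CL] Cohn and Lagarias conjectured that governing fields
exist for every $k$ and every family $\QQ(\sqrt{dp})$. Stevenhagen [St]
proved this for $k\le3$. His fields are abelian extensions of
multiquadratic fields.

For $k=4$ Koymans [K] and Koymans and Milovic [KM1] found the densities
of the primes with $16\mid h(-4p)$ and with $16\mid h(-8p)$. They used the
spin of prime ideals, introduced in [FIMR]. Later Koymans and Milovic
[KM2] showed that the $16$-rank of $\QQ(\sqrt{-p})$ has no governing field
at all, provided that real character sums modulo $q$ have a power saving
on every interval of length $q^\ve$. This hypothesis is unproved.

We remove the hypothesis for a class of fields of unbounded degree, which
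contains all fields of Stevenhagen's type. Let $\zeta=e^{2\pi i/8}$ and
$E_0=\QQ(\zeta)$. Throughout, $E$ is a Galois extension of $\QQ$ of degree
$n$ containing $E_0$, and $F$ is a positive multiple of $32$. For
$j\in\{3,5\}$ let $\tau_j$ be the automorphism $\zeta\mapsto\zeta^j$ of
$E_0$, and let $S_j$ be the set of its extensions to $E$.

\begin{theorem}
Let $\mathcal P$ be the set of primes which split completely in the ray
class field of $E$ modulo $F$. Then $8$ divides $h(-4p)$ and $h(-8p)$ for
all $p\in\mathcal P$. Moreover:

(i) If all elements of $S_3$ have order $2$, then the primes with
$16\mid h(-4p)$ have natural density $1/2$ in $\mathcal P$.

(ii) If all elements of $S_5$ have order $2$, then the primes with
$16\mid h(-8p)$ have natural density $1/2$ in $\mathcal P$.

(iii) If both conditions hold, then each of the four possible values of
$(h(-4p),h(-8p))$ modulo $16$ has natural density $1/4$ in $\mathcal P$.
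\end{theorem}

\begin{theorem}
No subfield of an abelian extension of a multiquadratic field is a
governing field for the $16$-rank of $\QQ(\sqrt{-p})$, or for that of
$\QQ(\sqrt{-2p})$.
\end{theorem}

Theorem 2 follows from Theorem 1. Indeed, such a field lies in the ray
class field of a multiquadratic $E\supseteq E_0$ modulo a suitable $F$,
and then all $p\in\mathcal P$ have trivial Frobenius in it.

In the rest of this section we reduce Theorem 1 to an estimate for spins.

\begin{para}\rm
Let $\oo$ be the ring of integers of $E$ and let $\A=1+F\oo$. We write
$\leg\alpha\fa$ for the eighth power residue symbol and $\leg\alpha\fa_2$
for the quadratic one. Both vanish if $\alpha$ is not prime to $\fa$. The
Hilbert symbol of order $8$ is normalized so that
$(\alpha,\beta)_\p=\leg\alpha\p^{\ord_\p\beta}$ when $\p$ is odd and
$\alpha$ is a unit at $\p$. The field $E$ is totally complex, and each
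$\xi\in\A$ is an eighth power at every prime above $2$. So the product
formula gives
\begin{equation}\label{rec}
\prod_{\p\ {\rm odd}}(\alpha,\xi)_\p=1\qquad(\alpha\in E^\times,\ \xi\in\A).
\end{equation}
In particular, if $\alpha$ is prime to $\xi$ and $\fa$ is the odd part of
$(\alpha)$, then $\leg\alpha\xi=\leg\xi\fa$.

Put $e_\s=1$ for $\s\in S_3$ and $e_\s=2$ for $\s\in S_5$. If $\s\in S_j$,
then $\s\sqrt2=-\sqrt2$ and $e_\s(j+1)\equiv4\pmod8$. For
$S\subseteq S_3\cup S_5$ and $\xi\in\A$ we define
$$s(\xi)=s_S(\xi)=\prod_{\s\in S}\leg{\s\xi}\xi^{e_\s}.$$
By (\ref{rec}), $s(\xi)$ is unchanged if $\xi$ is multiplied by a unit in
$\A$. We put $s(\fa)=s(\xi)$ if $\fa=(\xi)$ with $\xi\in\A$, and
$s(\fa)=0$ for all other ideals.
\end{para}

\begin{theorem}
If $S\subseteq S_3\cup S_5$ is a nonempty set of elements of order $2$, then
$$\sum_{\N\p\le X}s_S(\p)=o\Big(\frac X{\log X}\Big).$$
\end{theorem}

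\begin{lemma}\label{descent}
Let $\s\in S_j$ have order $2$, let $\q$ be an odd prime of the fixed
field $E^\s$, and let $x$ be an integer of $E^\s$. Then
$\leg x{\q\oo}^{e_\s}=\leg x\q_2$, the last symbol being that of $E^\s$.
\end{lemma}
\pf Since $E=E^\s(\sqrt2)$, the prime $\q$ is unramified in $E$. If
$\q\oo=\p\,\s\p$, then $\leg x{\s\p}=\leg x\p^j$, so the left side is
$\leg x\p^4=\leg x\q_2$. If $\q$ is inert, of norm $q$, then
$q\equiv j\pmod 8$. Hence $e_\s(q^2-1)/8$ is an odd multiple of $(q-1)/2$,
and the claim follows from Euler's criterion. \qed

\begin{para}\rm\label{LW}
We use the following criteria of Leonard and Williams [LW], in which the
statements about $8$ go back to Hasse. Let $p\equiv1\pmod8$. For a
quadratic residue $a$ let $(a/p)_4=\pm1$ be $a^{(p-1)/4}$ modulo $p$.

(a) If $p=2g^2-l^2$ with $g>0$ and $g\equiv1\pmod4$, then $8\mid h(-4p)$
and $(-1)^{h(-4p)/8}=(g/p)_4\leg{2l}g_2$.

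(b) If $p=u^2-2v^2$ with $u>0$ and $u\equiv1\pmod8$, then $8\mid h(-8p)$
and $(-1)^{h(-8p)/8}=(u/p)_4$.
\end{para}

\begin{lemma}\label{link}
If $\xi\in\A$ has prime norm $p$, then $8$ divides $h(-4p)$ and $h(-8p)$,
and $(-1)^{h(-4p)/8}=s_{S_3}(\xi)$, $(-1)^{h(-8p)/8}=s_{S_5}(\xi)$.
\end{lemma}
\pf The element $w=\N_{E/E_0}\xi$ has norm $p$ and is $\equiv1\pmod{32}$.
We have $\prod_{\s\in S_j}\s\xi=\tau_jw$, and $\xi$ and $w$ have the same
residue field. So $s_{S_3}(\xi)$ and $s_{S_5}(\xi)$ are equal to the
symbols $\ve_3=\leg{\tau_3w}w$ and $\ve_5=\leg{\tau_5w}w^2$ of $E_0$.

Write $w=a+b\sqrt{-2}+ci-d\sqrt2$, where $a-1,b,c,d\in16\ZZ$. Then
$w=x+yi=x'+y'\sqrt2$ with
$$x=a+b\sqrt{-2},\quad y=c+d\sqrt{-2},\quad x'=a+ci,\quad y'=-d+bi.$$
Modulo $w$ we have $\tau_3w\equiv-2yi$ and $\tau_5w\equiv-2y'\sqrt2$. We
apply (\ref{rec}) and Lemma \ref{descent} in $E_0$, and then quadratic
reciprocity in $\QQ(\sqrt{-2})$ and $\QQ(i)$. This gives
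$$\ve_3=\leg yx_2\ \text{ in }\QQ(\sqrt{-2}),\qquad
\ve_5=\leg{y'}{x'}_2\ \text{ in }\QQ(i).$$
In particular $\ve_3,\ve_5\in\{\pm1\}$.

We have $w\bar w=u+v\sqrt2$, where $u=a^2+2b^2+c^2+2d^2$, $v=2\delta$ and
$\delta=bc-ad$. Thus $p=u^2-2v^2$ and $2u\equiv\tau_3w\cdot\tau_5w\pmod w$.
By (\ref{rec}), an element which is a unit outside $2$ has trivial symbol
modulo $w$. Hence $(u/p)_4=\ve_3^2\ve_5=\ve_5$, and \ref{LW}(b) gives the
claim for $h(-8p)$.

Next, $p=2g^2-l^2$ with $g=u+v>0$, $g\equiv1\pmod8$ and $l=u+2v$. Since
$g\equiv u(1-1/\sqrt2)\pmod w$, we have $(g/p)_4=\ve_5$. Let $\delta_0$ be
the odd part of $|\delta|$. Then
$\leg{2l}g_2=\leg{\delta_0}g_2=\leg u{\delta_0}_2$. By \ref{LW}(a) it
remains to show that $\ve_3\ve_5=\leg u{\delta_0}_2$.

Let $e=\gcd(a,b)$, $e'=\gcd(a,c)$, $m=\N(x/e)$ and $m'=\N(x'/e')$, so that
$m\equiv m'\equiv1\pmod8$. We have
$$\N y\equiv u\ ({\rm mod}\ e),\qquad
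(b/e)\,y\equiv\delta/e\ ({\rm mod}\ x/e),$$
$$2\,\N y'\equiv u\ ({\rm mod}\ e'),\qquad
(a/e')\,y'\equiv\delta/e'\ ({\rm mod}\ x'/e').$$
Also $\leg{b/e}m_2=\leg{a/e'}{m'}_2=1$ by reciprocity. So, in terms of
Jacobi symbols,
\begin{equation}\label{jac}
\ve_3\ve_5=\leg ue_2\leg{2u}{e'}_2\leg m{\delta_0/e}_2\leg{m'}{\delta_0/e'}_2.
\end{equation}
Let $q$ be a prime dividing $\delta_0$. Let $j,k,k'$ be its exponents in
$\delta_0,e,e'$, and write $[\,\cdot\,]$ for the Legendre symbol modulo
$q$. Since $q$ does not divide all of $a,b,c,d$, there are vectors
$(r_1,r_2)$ and $(t_1,t_2)$, nonzero modulo $q$, with
$(a,b,c,d)\equiv(r_1t_1,r_1t_2,r_2t_1,r_2t_2)\pmod{q^j}$. Then
$u\equiv RT\pmod q$, where $R=r_1^2+r_2^2$ and $T=t_1^2+2t_2^2$. If $k<j$
then $[m]=[T]$, and if $k'<j$ then $[m']=[R]$. So the contribution of $q$
to (\ref{jac}) is
$$[RT]^k[2RT]^{k'}[T]^{j-k}[R]^{j-k'}=[u]^j[R]^k[2T]^{k'}.$$
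If $k>0$ then $q\mid r_1$, so $[R]=1$. If $k'>0$ then $q\mid t_1$, so
$[2T]=1$. Hence the contribution is $[u]^j$, as required. \qed

By Lemma \ref{link} and the Chebotarev theorem, Theorem 1 follows from
Theorem 3 for $S=S_3$, $S_5$ and $S_3\cup S_5$. Indeed, each
$p\in\mathcal P$ lies below $n$ primes with a generator in $\A$, and only
$O(\sqrt X)$ other primes of norm at most $X$ have such a generator.

\section{Proof of Theorem 3}

As in [FIMR], we restrict $s$ to lines $\alpha+\ZZ\gamma$, where it becomes
periodic with a period much larger than the length of the line. We do not
try to estimate the sum over every line. We use only the lines whose period
has no large prime factor. For each direction $\gamma$ these cover a fixed
positive proportion of $\A$, and we show that different directions give
independent sets. An average over many directions then recovers the whole
sum.

We fix $S$ as in Theorem 3. The symbol $\EE$ denotes an average and $H$ is
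a parameter tending to infinity. In each number field we fix an integral
basis; $|\cdot|$ is the maximum of the absolute values of the coordinates,
and a box is a product of bounded intervals of positive length. Implied
constants may depend on $E$ and $F$.

For $\xi\in\oo$ and $0\ne\gamma\in F\oo$ we put
$$y_\s(\xi,\gamma)=\sqrt2\,(\gamma\,\s\xi-\xi\,\s\gamma)\in E^\s,\qquad
D(\xi,\gamma)=\prod_{\s\in S}\N_{E^\s/\QQ}\,y_\s(\xi,\gamma).$$
Neither changes when $\xi$ is replaced by $\xi+\gamma$.

\begin{lemma}\label{line}
Let $\alpha\in\A$ and suppose that $D=D(\alpha,\gamma)\ne0$. Then
$$s(\alpha+t\gamma)=\prod_{p\mid D\,\N\gamma}\phi_p(t)\qquad(t\in\ZZ),$$
where $|\phi_p|\le1$ and $\phi_p$ has period $p$. If $p\,\|\,D$ and
$p\nmid\N\gamma$, then $\phi_p(t)=c\leg{t+r}p_2$ for some $r\in\ZZ$ and
some $c$ with $|c|=1$.
\end{lemma}
\pf Fix $\s$. Put $\xi=\alpha+t\gamma$ and
$\Delta=\gamma\,\s\xi-\xi\,\s\gamma$, which does not depend on $t$. By
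(\ref{rec}), $\leg{\s\xi}\xi$ is the product over all odd $\p$ of
$$\phi_{\s,\p}(t)=\leg{\s\xi}\p^{\ord_\p\xi}(\gamma/\Delta,\xi)_\p,$$
where $0^0=1$. There are three cases.

a. If $\p\nmid\xi$, then $\phi_{\s,\p}=\leg\xi\p^{\ord_\p(\Delta/\gamma)}$.

b. If $\p$ divides both $\xi$ and $\s\xi$, then $\phi_{\s,\p}=0$.

c. If $\p\mid\xi$ and $\p\nmid\s\xi$, then $\phi_{\s,\p}=(x,\xi)_\p$ with
$x=\gamma\,\s\xi/\Delta$. Since $1-x=-\xi\,\s\gamma/\Delta$ and
$(x,1-x)_\p=1$, we get
$\phi_{\s,\p}=(\gamma\,\s\xi/\Delta,\,-\Delta/\s\gamma)_\p$.

In each case $\phi_{\s,\p}$ depends only on $\xi$ and $\s\xi$ modulo $\p$.
If $\p\nmid\Delta\,\N\gamma$, then b.\ does not occur and
$\phi_{\s,\p}=1$. So the first claim holds with $\phi_2=1$ and
$\phi_p=\prod_{\s\in S}\prod_{\p\mid p}\phi_{\s,\p}^{e_\s}$ for odd $p$.

Now let $p\,\|\,D$ and $p\nmid\N\gamma$. Exactly one $y_\s$ is not prime
to $p$, and its part above $p$ is a prime $\q$ of $E^\s$ of norm $p$.
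Modulo $\q\oo$ we have $\alpha/\gamma\equiv\s(\alpha/\gamma)$, so both are
congruent to half their sum, and hence to some $r\in\ZZ$. Thus
$\xi\equiv\gamma(t+r)$ and $\s\xi\equiv\s\gamma\,(t+r)$. By a.\ and b.\ we
get $\phi_p(t)=\leg{\gamma(t+r)}{\q\oo}^{e_\s}$, and Lemma \ref{descent}
completes the proof. \qed

The next lemma is the $q$-analogue of van der Corput's method, in the
form used by Graham and Ringrose [GR].

\begin{lemma}\label{vdc}
For every $A\ge1$ there is $c>0$ with the following property. Let
$R\le H^A$ be squarefree, with no prime factor greater than $H^{1/5}$. For
$p\mid R$ let $\phi_p$ have period $p$ and $|\phi_p|\le1$. Suppose that
$\phi_{p_0}(t)$ is a constant multiple of $\leg{t+r}{p_0}_2$ for some
$p_0\mid R$ with $p_0>H^{1/10}$. Then
$\sum_{t\in I}\prod_{p\mid R}\phi_p(t)\ll_AH^{1-c}$ for every interval $I$
of length at most $H$.
\end{lemma}
\pf We may assume that $|I|\ge H^{9/10}$. Write $R/p_0=q_1\cdots q_k$ with
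$q_j\le H^{2/5}$ and $1\le k\le5A+1$. Below, all variables $h$ run over
$[1,H^{1/5}]$. If $|\phi|,|\psi|\le1$ and $\phi$ has period
$q\le H^{2/5}$, then shifting $t$ by $hq$ and using Cauchy's inequality
gives
$$|\EE_{t\in I}\,\phi(t)\psi(t)|^2\le
\EE_{h^0,h^1}\big|\EE_{t\in I}\,\psi(t+h^0q)\overline{\psi(t+h^1q)}\big|
+O(H^{-3/10}).$$
We apply this to $q_1,\dots,q_k$ in turn and obtain
$$\Big|\EE_{t\in I}\prod_{p\mid R}\phi_p(t)\Big|^{2^k}\le
\EE_h\Big|\EE_{t\in I}\leg{P_h(t)}{p_0}_2\Big|+O(H^{-3/10}),$$
where $P_h(t)=\prod_{\omega\in\{0,1\}^k}(t+r+\sum_jh_j^{\omega_j}q_j)$.
The root belonging to $\omega=0$ is simple modulo $p_0$ unless
$p_0\mid\sum_{j\in J}(h_j^1-h_j^0)q_j$ for some nonempty $J$. This happens
for a proportion $O(H^{-1/10})$ of the $h$. For the other $h$ we split $I$
into complete periods, and Weil's bound shows that the inner average is
$O(p_0^{-1/2}+p_0/|I|)=O(H^{-1/20})$. \qed

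\begin{para}\rm\label{norms}
We now prepare to count the lines to which Lemma \ref{vdc} applies. Let
$K$ be a number field of degree $m\ge2$ and let $Z=\oo_K/N\oo_K$. For
$f:Z\to\RR$ and finite multisets $Q_1,\dots,Q_d$ in $\oo_K$ the box norm is
defined by
$$\|f\|_{Q_1,\dots,Q_d}^{2^d}=\EE_{y\in Z}\,\beta(y),\qquad
\beta(y)=\EE_{h_j^0,h_j^1\in Q_j}\prod_{\omega\in\{0,1\}^d}
f\Big(y+\sum_jh_j^{\omega_j}\Big).$$
We have $\beta(y)\ge0$. If $b_j$ is a function of $(h_1,\dots,h_d)$ which
does not depend on $h_j$, and $|b_j|\le1$, then $d$ applications of
Cauchy's inequality give
\begin{equation}\label{box}
\Big|\EE_{h_j\in Q_j}\,f\Big(y+\sum_jh_j\Big)\,b_1\cdots b_d\Big|^{2^d}\le\beta(y).
\end{equation}
When each $Q_j$ is a complete system of residues, the box norm is the
Gowers norm $\|f\|_{U^d}$. A progression of rank $r$ is a multiset
$Q=\{a_1v_1+\dots+a_rv_r:a_i\in\ZZ,\ |a_i|\le A_i\}$, and $\ve Q$ is
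obtained from it by replacing each $A_i$ by $\ve A_i$.

We quote two results. The first is Wenbo Sun's structure theorem for
multiplicative functions [Su], which extends that of Frantzikinakis and
Host [FH] to number fields. The second is the Bessel inequality for box
norms of Tao and Ziegler [TZ].

(A) {\it Let $d\ge2$ and $\ve>0$, and fix a large integer $\Omega$. There
are positive integers $Q,R$ such that the following holds for all large
$L$ and all multiplicative $\chi$ on $\oo_K$ with $|\chi|\le1$. Let $N$ be
the least prime above $\Omega L$. Restrict $\chi$ to the elements with
coordinates in $[1,L]$ and extend it by zero to $Z$. The resulting function
is a sum $\chi_{\rm st}+\chi_{\rm un}$, where
$\|\chi_{\rm un}\|_{U^d}\le\ve$ and
$|\chi_{\rm st}(y+Qe)-\chi_{\rm st}(y)|\le R/L$ for all $y\in Z$ and all
basis vectors $e$.}

(B) {\it For all $d,r\ge1$ and $a>0$ there is $\ve\in(0,1]$, depending
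only on $d,r,a$, with the following property. Let $|f|\le1$, let $I$ be a
finite set and let $Q_{i,j}$ $(i\in I,\ 1\le j\le d)$ be progressions of
rank at most $r$. If $\EE_{i\in I}\|f\|_{Q_{i,1},\dots,Q_{i,d}}\ge a$, then}
$$\EE_{i,i'\in I}\,\|f\|_{(\ve Q_{i,j}+\ve Q_{i',j'})_{1\le j,j'\le d}}\ge\ve.$$

For $y\in\oo_K$ we put $\Phi_H(y)=1$ if $y\ne0$ and the largest prime
factor of $\N y$ lies in $(H^{1/10},H^{1/5}]$. Otherwise $\Phi_H(y)=0$. Let
$\rho$ be Dickman's function, and let $\kappa_m=\rho(5m)-\rho(10m)>0$.
\end{para}

\begin{lemma}\label{unif}
Fix $C>0$ and $d\ge2$. Let $f^*$ be equal to $\Phi_H-\kappa_m$ for
$|y|\le CH$ and to $0$ elsewhere on $Z$, where $N=\lceil10CH\rceil$. Then
$\|f^*\|_{U^d}\to0$.
\end{lemma}
\pf For $\theta\in\{1/5,1/10\}$ let $\chi$ be the indicator function of
the $y\ne0$ whose norm has no prime factor greater than $H^\theta$. It is
completely multiplicative, and $\Phi_H$ is the difference of these two
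functions. So it is enough to prove the lemma for $\chi-\rho(m/\theta)$.

First we show that $\chi$ has mean $\rho(m/\theta)+o(1)$ on the
intersection of a fixed residue class with any cube of side $\gg H$ inside
$|y|\le CH$. We have $\chi(y)=\sum_{\fd\mid y}\mu(\fd)$, where $\fd$ runs
over products of primes lying above rational primes greater than
$H^\theta$. Only ideals with $\N\fd\ll H^m$ occur. They have $O(1)$ prime
factors, and $\sum1/\N\fd\ll1$. Each $\fd$ has a basis of size
$O(\N\fd^{1/m})$, so its nonzero multiples have relative density
$(1+O(\N\fd^{1/m}/H))/\N\fd$ in our set. By Mertens' theorem for $K$, the
terms with $\N\fd>H^{m-\ve}$ contribute $O(\ve)+o(1)$, and the mean tends to
$$\sum_{j\ge0}\frac{(-1)^j}{j!}
\int_{\substack{t_1,\dots,t_j\ge\theta\\t_1+\dots+t_j\le m}}
\frac{dt_1\cdots dt_j}{t_1\cdots t_j}=\rho(m/\theta).$$

The coordinate hyperplanes are negligible. After changing the signs of
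basis vectors, it is therefore enough to treat the cube $[1,L]^m$ with
$L=\lfloor CH\rfloor$. We may use the modulus from (A), since this changes
the norm by a bounded factor. Write $\chi$ also for the restriction to
this cube. Let $\phi$ be the uniform probability measure on
$Q\cdot\{1,\dots,\lfloor\ve'L\rfloor\}^m$. Convolution with $\phi$ does not
increase the $U^d$ norm, so (A) gives
$\|\chi-\chi*\phi\|_{U^d}\le2\ve+mR\ve'$. By the first part of the proof,
$\chi*\phi=\rho(m/\theta)1_{[1,L]^m}+o(1)$ outside a set of density
$O(Q\ve')$. A bounded function with small $L^1$ norm has small $U^d$ norm.
We let $H\to\infty$, then $\ve'\to0$, and finally $\ve\to0$. \qed

The images of our linear forms overlap, so Gowers uniformity does not by
itself make them independent. To bridge the gap we combine (B) with the
argument of Daboussi and K\'atai [Ka]. A related use of concatenation
occurs in the work of Green and Sawhney [GS].

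\begin{lemma}\label{indep}
Let $K_1,\dots,K_r$ be number fields of degree $m\ge2$ and let
$L_j:\ZZ^n\to\oo_{K_j}$ be affine maps. Suppose that their linear parts
have rank $m$ and pairwise distinct kernels. Then for every fixed box
$B\subset\RR^n$,
$$\EE_{x\in HB\cap\ZZ^n}\prod_{j=1}^r\Phi_H(L_jx)\longrightarrow\kappa_m^r.$$
\end{lemma}
\pf We replace the factors by $\kappa_m$ one at a time. Let
$L:\ZZ^n\to\oo_K$ be one of the maps and let $f=\Phi_H-\kappa_m$. Each of
the other factors is invariant under translation by some $u_j\in\ZZ^n$
whose image $v_j$ under the linear part of $L$ is nonzero. So it is enough
to show that the mean of
$$\Psi(x)=f(Lx)\,g_1(x)\cdots g_k(x)$$
tends to $0$ whenever $|g_j|\le1$ and $g_j(x+u_j)=g_j(x)$. By adding
constant factors we may assume that $k\ge2$.

{\it Step 1.} For each sufficiently large prime $p$ which is the absolute
norm of an element of $\oo_K$, choose one such element $\pi$, with all its
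conjugates of size $\asymp p^{1/m}$. The sum of $1/p$ over these primes
diverges. Suppose that our claim fails. Along a subsequence of $H$, the
mean of $\Psi$ tends to some $\Lambda\ne0$, and for every $\pi$ its mean on
$$X_\pi=\{x\in HB\cap\ZZ^n:\pi\mid Lx\}$$
tends to some $\Lambda_\pi$. The sets $X_\pi$ are asymptotically
independent, with densities $1/p$. Hence
$\sum_\pi|\Lambda_\pi-\Lambda|^2/p\le1$ by Bessel's inequality. So
$\sum1/p$ still diverges on the $\pi$ with $|\Lambda_\pi|>|\Lambda|/2$. It
follows that, for arbitrarily large $P$, the set $I$ of such $\pi$ with
$P<p\le2P$ has at least $P^{1-1/(2m)}$ elements. The constants in Steps 2
and 3 do not depend on $P$, unless this is indicated.

{\it Step 2.} Let $\pi\in I$. We shift $x$ by $p\sum_ja_ju_j$, where
$|a_j|\le\ve_1H/P$. This preserves the condition $\pi\mid Lx$, and it
changes the mean of $\Psi$ on $X_\pi$ by $O(\ve_1)+o(1)$. Fix $\ve_1$ so
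small that the change is less than $|\Lambda|/4$. For large $H$ we have
$f(\pi y)=f(y)$ for all $y$. So (\ref{box}) and H\"older's inequality give
$$\EE_{x\in X_\pi}\,\beta(Lx/\pi)\ge(|\Lambda|/4)^{2^k},$$
where $\beta$ is formed with $f$ and the progressions
$$Q_{\pi,j}=\{a\,pv_j/\pi:|a|\le\ve_1H/P\}.$$
Every argument of $f$ occurring here has size at most $C_1HP^{-1/m}$, for
some constant $C_1$. So we may replace $f$ by the function $f^*$ of Lemma
\ref{unif} with $C=C_1P^{-1/m}$. Now $|X_\pi|\gg H^n/P$, the fibres of $L$
in $HB$ have $O(H^{n-m})$ points, and $|Z|\ll H^m/P$. Since $\beta\ge0$, we
conclude that $\|f^*\|_{Q_{\pi,1},\dots,Q_{\pi,k}}\gg1$ for all $\pi\in I$.

{\it Step 3.} We apply (B) $m$ times. This gives $\ve_2,\ve_3>0$ such that,
on average over $(\pi_1,\dots,\pi_{2^m})\in I^{2^m}$, the box norm of $f^*$
with respect to the progressions
\begin{equation}\label{sums}
\ve_2Q_{\pi_1,j_1}+\dots+\ve_2Q_{\pi_{2^m},j_{2^m}}\qquad(1\le j_i\le k)
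\end{equation}
is at least $\ve_3$. The condition that $v_j/\pi$ lie in a given rational
hyperplane is a nontrivial equation of degree $m-1$ in the coordinates of
$\pi$. It therefore has $O(P^{1-1/m})$ solutions in $I$. Hence, for all
but a proportion $O(P^{-1/(2m)})$ of the tuples, the vectors
$v_{j_1}/\pi_1,\dots,v_{j_m}/\pi_m$ are linearly independent for all choices
of $j_1,\dots,j_m$. Fix $P$ so large that this proportion is less than
$\ve_3/2$.

For each remaining tuple, a random element of (\ref{sums}) takes any given
value in $Z$ with probability $O_P(1/|Z|)$. By Parseval's identity, the
density of the difference of two such elements has Fourier coefficients
with absolute sum $O_P(1)$. We write the box norm in terms of these
differences $h_j$ and expand their densities. A character of $h_j$ can be
absorbed into the factors at $y$ and $y+h_j$, without changing their Gowers
norms. So, by the Gowers--Cauchy--Schwarz inequality, the box norm is
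$O_P(\|f^*\|_{U^d})$ with $d=k^{2^m}$. This tends to $0$ by Lemma
\ref{unif}, which contradicts the lower bound $\ve_3$. \qed

\begin{para}\rm\label{sieve}
We return to $E$. Let $\eta>0$ be small and fixed, and let $z=H^\eta$. An
element or ideal is {\it rough} if its norm has no prime factor $\le z$.
Put $V(z)=\prod_{p\le z,\,p\nmid F}\prod_{\p\mid p}(1-1/\N\p)\asymp1/\log z$,
and let $\nu_z$ be $1/V(z)$ times the indicator function of the rough
elements of $\A$. We define $\nu_w$ in the same way for any $w$ in place
of $z$.

We use the fundamental lemma of the sieve [IK, Lemma 6.3]. It provides
upper and lower bound sieve weights for the primes $\le z$, bounded by $1$
and supported on squarefree $d\le z^u$. Their main terms are $1+O(e^{-u})$
times the expected Euler product, uniformly for sieves of bounded
dimension.

Fix a box $B\subset E\otimes\RR$. Until the end of the proof of Corollary
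\ref{rough}, a plain $\EE$ is an average over $\xi\in\A\cap HB$. The
fundamental lemma gives $\limsup\EE\,\nu_z\ll1$.

Choose $\pi_1,\pi_2,\ldots\in\oo$ whose norms are distinct primes that
split completely in $E$. Put $\gamma_i=F\pi_i$ and
$$G_i(\xi)=\prod_{\s\in S}\Phi_H(y_\s(\xi,\gamma_i)),\qquad
\kappa=\kappa_{n/2}^{|S|},\qquad g_i=G_i-\kappa,$$
where $\Phi_H$ refers to the field $E^\s$. Note that
$g_i(\xi+\gamma_i)=g_i(\xi)$. In the next three statements the constant
$c>0$ and the implied constants do not depend on $\eta$, $B$, $i$ or $j$.
\end{para}

\begin{lemma}\label{good}
$\limsup_{H\to\infty}|\EE\,\nu_z\,s\,G_i|\ll e^{-c/\eta}$.
\end{lemma}
\pf Let $c_2$ be the constant of Lemma \ref{vdc} for $A=n^2$ and let
$c_1=\min(c_2/2,1/20)$. We replace $\nu_z(\xi)$ by
$V(z)^{-1}\sum_{d\mid\N\xi}\theta_d$, where the $\theta_d$ are the upper
bound weights of level $H^{c_1}$. The mean absolute error is
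$O(e^{-c_1/\eta})+o(1)$. It remains to show that, uniformly for the $d$
in the support of $\theta$,
\begin{equation}\label{typeI}
\sum_{\xi\in\A\cap HB,\ d\mid\N\xi}s(\xi)G_i(\xi)\ll_{i,B}H^{n-2c_1}.
\end{equation}
We split the sum into $O(H^{n-1})$ cosets of $\ZZ\gamma_i$. Each meets
$HB$ in $O(H)$ consecutive points.

Take the conjugates $\iota\xi$ as coordinates on $E\otimes\mathbb C$. Up to
a constant, the polynomial $D(\xi,\gamma_i)$ is the product of the linear
forms $\iota\gamma_i\cdot\iota\s\xi-\iota\s\gamma_i\cdot\iota\xi$, one for
each pair $\{\iota,\iota\s\}$ with $\s\in S$. No two are proportional. So
the polynomial is squarefree, and the $\xi$ with $p^2\mid D(\xi,\gamma_i)$
have density $O(p^{-2})$. Hence the lines on which $p^2\mid D$ for some
$p\in(H^{1/10},H^{1/5}]$ contain $O(H^{n-1/10})$ points of $HB$.

On any other line with $G_i=1$, the integer $D$ is nonzero, it has no
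prime factor greater than $H^{1/5}$, and $p_0\,\|\,D$ for some
$p_0>H^{1/10}$. Also $d\,|D|\,\N\gamma_i\le H^{n^2}$ for large $H$. The
condition $d\mid\N\xi$ is expressed by a product of functions with periods
$p\mid d$, and these primes satisfy $p\le z<p_0$. By Lemmas \ref{line} and
\ref{vdc} the line contributes $O(H^{1-c_2})$. This proves (\ref{typeI}).
\qed

\begin{lemma}\label{pair}
If $i\ne j$, then
$\limsup_{H\to\infty}|\EE\,\nu_z\,g_i\,g_j|\ll e^{-c/\eta}$.
\end{lemma}
\pf The map $\xi\mapsto y_\s(\xi,\gamma_i)$ has kernel $\gamma_iE^\s$, so it
has rank $n/2$. These kernels are distinct for distinct pairs $(\s,i)$.
Indeed, $\gamma_iE^\s$ determines its field of multipliers $E^\s$, and
$\pi_i/\pi_j\notin E^\s$ because $\s$ moves the ideal $(\pi_i/\pi_j)$. By
Lemma \ref{indep}, the means of $G_i$, $G_j$ and $G_iG_j$ on any fixed
residue class tend to $\kappa$, $\kappa$ and $\kappa^2$. Hence
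$\EE\,\nu_wg_ig_j\to0$ for every fixed $w$.

Let $w>F\,\N(\pi_i\pi_j)$ and $b=\nu_z-\nu_w$, so that $b\ll\log H$. We
shift $\xi$ by $a\gamma_i+a'\gamma_j$ with $1\le a,a'\le H^{1/2}$, at a cost
of $o(1)$. Then $g_i$ does not depend on $a$ and $g_j$ does not depend on
$a'$. By (\ref{box}),
$$\big(|\EE\,b\,g_ig_j|+o(1)\big)^4\le
\EE_\xi\,\EE_{a_0,a_1,a_0',a_1'}\prod_{k,l\in\{0,1\}}
b(\xi+a_k\gamma_i+a_l'\gamma_j).$$
We expand the product into $16$ terms. Each is a sieve problem of
dimension at most $4n$ on a box in $\ZZ^{n+4}$ with sides $\gg H^{1/2}$. By
the fundamental lemma with level $H^{1/8}$, each is equal, up to its sign,
to
$$\big(1+O(e^{-1/(8\eta)})\big)\prod_{p\le z,\ p\nmid F}\lambda_p+o(1),$$
where $\lambda_p$ is the normalized local density. If $p\nmid\N(\gamma_i\gamma_j)$,
then two of the four points both have norm divisible by $p$ with
probability $O(p^{-2})$, so $\lambda_p=1+O(p^{-2})$. For $p=\N\pi_i$ and
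$p=\N\pi_j$ we have $\lambda_p=O(1)$. For $p\le w$ the factor $\lambda_p$
is the same in all $16$ terms, and the signs add up to $0$. So the total is
$O(e^{-1/(8\eta)}+1/w)+o(1)$. We let $H\to\infty$ and then $w\to\infty$. \qed

\begin{corollary}\label{rough}
With $X=H^n$ we have
$$\limsup_{X\to\infty}\frac{\log X}X
\Big|\sum_{\N\fa\le X,\ \fa\ {\rm rough}}s(\fa)\Big|\ll\eta^{-1}e^{-c/\eta}.$$
\end{corollary}
\pf Let $g=\frac1J\sum_{i\le J}g_i$. Then
$$\kappa\,\EE\,\nu_zs=\frac1J\sum_{i\le J}\EE\,\nu_z\,s\,G_i-\EE\,\nu_z\,s\,g,
\qquad|\EE\,\nu_z\,s\,g|^2\le\EE\,\nu_z\cdot\EE\,\nu_zg^2.$$
By Lemma \ref{pair}, $\limsup\EE\,\nu_zg^2\ll1/J+e^{-c/\eta}$. We use Lemma
\ref{good} and let $J\to\infty$. With a smaller $c$, this gives
$\limsup|\EE\,\nu_zs|\ll e^{-c/\eta}$ for every box $B$.

The units in $\A$ act on $(E\otimes\RR)^\times$, and the usual fundamental
domain is a cone whose part $\mathcal D$ of norm $\le1$ is bounded and
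Jordan measurable. The ideals in our sum with $s(\fa)\neq0$ correspond to
rough elements of $\A\cap H\mathcal D$. We approximate $\mathcal D$ from
inside by finitely many disjoint boxes, and cover the rest by boxes of
arbitrarily small total volume. On the latter we use
$\limsup\EE\,\nu_z\ll1$. Since $V(z)\ll1/(\eta\log X)$, the corollary
follows. \qed

The composite ideals are removed by a bilinear estimate of the kind proved
in [FIMR] and [KM2]. We include the argument.

\begin{lemma}\label{bil}
For fixed $\eta$, the composite rough ideals contribute $o(X/\log X)$ to
the sum in Corollary \ref{rough}.
\end{lemma}
\pf For $\beta\in\A$ and $\mu\in\oo$ put
$\chi_\beta(\mu)=\prod_{\s\in S}\leg\mu{\s\beta}_2$. Let $\alpha\in\A$ and
$\s\in S\cap S_j$. Then $\leg{\s\beta}\alpha=\leg\alpha{\s\beta}$ by
(\ref{rec}), and $\leg{\s\alpha}\beta=\leg\alpha{\s\beta}^j$ because
$\s^2=1$. Hence
\begin{equation}\label{twist}
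s(\alpha\beta)=s(\alpha)s(\beta)\chi_\beta(\alpha).
\end{equation}

A rough ideal of norm $\le2X$ has $O_\eta(1)$ prime factors, and $O(X/z)$
such ideals are not squarefree. So it is enough to estimate
$\sum s(\p\fb)/(1+\omega(\fb))$ over rough $\p$ and $\fb\ne(1)$ with
$\N\p\fb\le X$, where $\omega$ counts prime factors. We split the range of
$\N\p$ into $O(\log^4X)$ intervals $(A,A+A/\log^3X]$ with $z\le A\le X/z$,
and we replace the condition $\N\p\fb\le X$ by $\N\fb\le Y:=X/A$. The error
is $O_\eta(X/\log^3X)$. We also fix the ray class of $\p$ modulo $F$; then
only $\fb$ in the inverse class contribute.

Choose fixed primes $\fr,\fr'$ above distinct completely split rational
primes, such that $\p\fr=(\alpha)$, $\fb\fr'=(\beta)$ and
$\fr\fr'=(\varpi)$ with $\alpha,\beta,\varpi\in\A$. We take one generator
for each ideal, with $|\alpha|\ll A^{1/n}$ and $|\beta|\ll Y^{1/n}$. Apply
(\ref{twist}) to both factorizations
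$\alpha\cdot\beta=(\alpha\beta/\varpi)\cdot\varpi$. This gives
$$s(\alpha)s(\beta)\chi_\beta(\alpha)
=s(\p\fb)\,s(\varpi)\prod_{\s\in S}\leg{\s\varpi}{\p\fb}_2.$$
For large $z$ the factors after $s(\p\fb)$ are roots of unity. So we are
left with sums $T=\sum a_\alpha b_\beta\chi_\beta(\alpha)$, where
$|a_\alpha|,|b_\beta|\le1$.

Choose an integer $r$, depending only on $\eta$ and $n$, with
$z^{r/n}\ge X^3$. By H\"older's inequality,
$$|T|^r\ll Y^{r-1}\sum_\beta\Big|\sum_\mu c_\mu\chi_\beta(\mu)\Big|,$$
where $\mu$ runs over a cube of side $\asymp A^{r/n}$ and $c_\mu\ll X^\ve$.
We remove the absolute values by factors of modulus $1$ and apply Cauchy's
inequality in $\mu$:
$$|T|^r\ll X^\ve Y^{r-1}A^{r/2}
\Big(\sum_{\beta,\beta'}\Big|\sum_\mu\chi_{\beta\beta'}(\mu)\Big|\Big)^{1/2}.$$
Suppose that some unramified $p$ divides $\N(\beta\beta')$ exactly once.
Then $p$ splits completely, and a prime above it divides
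$\prod_{\s\in S}\s(\beta\beta')$ exactly once. So $\chi_{\beta\beta'}$ has
mean zero modulo $\N(\beta\beta')\ll Y^2$, and the inner sum is
$O(Y^2A^{r-r/n})=O(A^r/Y)$. The other pairs $\beta,\beta'$ number
$O(Y^{1+\ve})$. Hence $|T|^r\ll X^{2\ve}(AY)^rY^{-1/2}$. Since $Y\ge z$, we
get $T\ll X^{1+2\ve}z^{-1/(2r)}$, which is enough. \qed

\noindent{\bf End of the proof } All but $O(z)$ prime ideals are rough. So
Corollary \ref{rough} and Lemma \ref{bil} give
$$\limsup_{X\to\infty}\frac{\log X}X\Big|\sum_{\N\p\le X}s(\p)\Big|
\ll\eta^{-1}e^{-c/\eta}.$$
The left side does not depend on $\eta$. Letting $\eta\to0$ proves Theorem
3, and with it Theorems 1 and 2. \qed

\section{Related results}

The governing fields for the $4$-rank and the $8$-rank are built from one
and from two layers of square roots. The first corollary shows that
adding a third central layer to a central tower cannot reach the $16$-rank.

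\begin{corollary}
Let $M/\QQ$ be Galois with group $G$, and put $G_1=G$ and
$G_{j+1}=G_j^2[G_j,G]$. If $G_4=1$, then $M$ governs neither the $16$-rank
of $\QQ(\sqrt{-p})$ nor that of $\QQ(\sqrt{-2p})$.
\end{corollary}
\pf The fixed field of $G_2$ is multiquadratic, and $G_2$ is abelian
because $[G_2,G_2]\subseteq G_4$. So Theorem 2 applies. \qed

The second corollary rules out an analogue for $16$ of the criterion of
Barrucand and Cohn, even one which uses several quadratic forms at once.

\begin{corollary}
Let $N\ge1$ and let $D_1,\dots,D_r$ be integers such that no $-D_j$ is a
square. Consider the primes $p$ which have representations
$$p=x_j^2+D_jy_j^2,\qquad x_j\equiv1,\ \ y_j\equiv0\pmod N
\qquad(1\le j\le r).$$
Each of $(0,0)$, $(0,8)$, $(8,0)$ and $(8,8)$ is the value of
$(h(-4p),h(-8p))$ modulo $16$ for a set of such primes of positive lower
density.
\end{corollary}
\pf We apply Theorem 1(iii) with $E=\QQ(\zeta,\sqrt{-D_1},\dots,\sqrt{-D_r})$
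and $F=32N|D_1\cdots D_r|$. Each $p\in\mathcal P$ is the norm of some
$\xi\in\A$. The index of $\ZZ[\sqrt{-D_j}]$ in the maximal order divides
$2D_j$, so the norm of $\xi$ to $\QQ(\sqrt{-D_j})$ lies in
$1+N\ZZ[\sqrt{-D_j}]$. This gives the required representations. \qed

Theorem 1 excludes more fields than Theorem 2. An extension of $\tau_3$
has order at most $2$ on every quadratic extension of $\QQ(\sqrt{-2})$,
and on every ring class field of $\QQ(i)$ or $\QQ(\sqrt2)$. Hence no
abelian extension of a compositum of such fields governs the $16$-rank of
$\QQ(\sqrt{-p})$. The same holds for $\QQ(\sqrt{-2p})$, with $\QQ(i)$ and
$\QQ(\sqrt{-2})$ interchanged.

The method stops short of an arbitrary field $E$. If $\s$ has order
greater than $2$, then $\xi\mapsto\gamma\,\s\xi-\xi\,\s\gamma$ takes its
values in a proper subspace of $E$ which is not a multiple of a subfield.
Moreover, two generators of the same cyclic group give maps with the same
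kernel. Lemma \ref{indep} does not apply in either situation. So we do not
obtain an unconditional disproof of the full conjecture of Cohn and
Lagarias.

\section*{References}

\hskip 6mm [BC] P. Barrucand and H. Cohn, {\it Note on primes of type
$x^2+32y^2$, class number, and residuacity}, J. Reine Angew. Math. 238
(1969), 67--70.

[CL] H. Cohn and J.C. Lagarias, {\it On the existence of fields governing
the $2$-invariants of the classgroup of $\QQ(\sqrt{dp})$ as $p$ varies},
Math. Comp. 41 (1983), 711--730.

[FH] N. Frantzikinakis and B. Host, {\it Higher order Fourier analysis of
multiplicative functions and applications}, J. Amer. Math. Soc. 30 (2017),
67--157.

[FIMR] J.B. Friedlander, H. Iwaniec, B. Mazur and K. Rubin, {\it The spin
of prime ideals}, Invent. Math. 193 (2013), 697--749.

[GR] S.W. Graham and C.J. Ringrose, {\it Lower bounds for least quadratic
non-residues}, in: Analytic Number Theory, Progr. Math. 85, Birkh\"auser,
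1990, 269--309.

[GS] B. Green and M. Sawhney, {\it Primes of the form $p^2+nq^2$},
arXiv:2410.04189.

[IK] H. Iwaniec and E. Kowalski, {\it Analytic Number Theory}, Amer. Math.
Soc. Colloq. Publ. 53, 2004.

[Ka] I. K\'atai, {\it A remark on a theorem of H. Daboussi}, Acta Math.
Hungar. 47 (1986), 223--225.

[K] P. Koymans, {\it The $16$-rank of $\QQ(\sqrt{-p})$}, Algebra Number
Theory 14 (2020), 37--65.

[KM1] P. Koymans and D. Milovic, {\it On the $16$-rank of class groups of
$\QQ(\sqrt{-2p})$ for primes $p\equiv1\bmod4$}, Int. Math. Res. Not. 2019,
no. 23, 7406--7427.

[KM2] P. Koymans and D. Milovic, {\it Joint distribution of spins}, Duke
Math. J. 170 (2021), 1723--1755.

[LW] P.A. Leonard and K.S. Williams, {\it On the divisibility of the class
numbers of $\QQ(\sqrt{-p})$ and $\QQ(\sqrt{-2p})$ by $16$}, Canad. Math.
Bull. 25 (1982), 200--206.

[St] P. Stevenhagen, {\it Ray class groups and governing fields}, Publ.
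Math. Fac. Sci. Besan\c con, Th\'eorie des nombres, 1988/89.

[Su] W. Sun, {\it Sarnak's conjecture for nilsequences on arbitrary number
fields and applications}, Adv. Math. 415 (2023), 108883.

[TZ] T. Tao and T. Ziegler, {\it Concatenation theorems for
anti-Gowers-uniform functions and Host--Kra characteristic factors},
Discrete Anal. 2016, Paper No. 13.

\end{document}
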